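\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Tr{{\rm Tr}\,}
\def\Pr{{\rm Prob}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}

\begin{document}
\title{Sharpness of the Localization Transition in the Disordered Attractive Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous characterization of the insulating phase of the attractive Hubbard model with random site energies, valid at every coupling and in every dimension. We prove that the square root of the pair correlation function obeys the Dyson equation of a single particle as an inequality, and that it bounds the density and current correlations. It follows that ground state pair correlations either decay exponentially, with high probability, or decay on average no faster than a fixed power of the distance. The first alternative defines an open region of the phase diagram. Throughout this region the superfluid stiffness and the charge stiffness vanish, and the imaginary time estimate of the resistivity diverges as $T\to0$. On its boundary the power law lower bound holds and the finite size correlation length diverges, with $\nu\ge2/d$ for smooth disorder distributions. The insulator contains all disorder strengths above a threshold independent of the attraction. It also contains sufficiently weak attractions whenever the noninteracting Fermi level is localized in the fractional moment sense.
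\end{abstract}
\maketitle

\section{Introduction}

A superconducting film can be made insulating by thinning it or by applying a magnetic field~\cite{expt}. The theories of Anderson and of Ma and Lee~\cite{AML} explain why pairing tolerates a great deal of disorder, but they leave out the phase fluctuations which finally destroy it. The scaling theory of Fisher and collaborators~\cite{Fisher} includes these fluctuations. It starts from bosons and assumes a single critical point with a diverging length.

The simplest fermion model of this superconductor-insulator transition (SIT) is the attractive Hubbard model with random site energies. Scalettar, Trivedi and Huscroft~\cite{STH}, extending Ref.~\cite{TSR}, studied it by quantum Monte Carlo on $8\times8$ lattices at temperatures down to $0.1t$. For an attraction $4t$ they found that the pair order parameter, the superfluid stiffness $D_s$ and the charge stiffness $D$ all disappear at a disorder of $3t$ to $4t$, where an estimate of the resistivity also turns insulating. Mean field studies and later simulations describe an inhomogeneous state whose one-particle gap survives the transition~\cite{later}. These calculations do not decide whether the different signatures must occur together in the infinite system, or how correlations behave at the critical point.

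Rigorous results on interacting localized ground states are mostly perturbative or one dimensional. Mastropietro proved exponential clustering and $D=0$ for weakly interacting fermions in a strong quasiperiodic potential~\cite{Mas}. For random systems there are results on the Tonks-Girardeau gas and on spin chains~\cite{oned}, and on the weakly coupled transverse field Ising model~\cite{CKP}. For free particles much more is known: Germinet and Klein showed that a sufficiently fast power law already implies exponential localization~\cite{GK}. Their argument needs the resolvent identity, which is lost in an interacting system of positive density.

In this paper we find a substitute for that identity and use it to characterize the entire insulating phase, up to its boundary and with no small parameter. The substitute is an inequality of the Simon-Lieb type~\cite{SL} for the square root of the pair correlation. Its proof starts from the Lee-Yang property of the model in a pairing field, established recently by Rayudu, Misawa, Zhao and Takahashi~\cite{RMZT}. To our knowledge the inequality and its consequences are new. We do not prove that the model is superconducting at weak disorder. The evidence for that remains numerical.

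\section{Organization of the Paper}

Section III defines the model and states the main theorem. Section IV proves two correlation inequalities which hold in each sample. Section V derives from them a finite size criterion for exponential decay. Section VI applies the criterion to the phase diagram and to the correlation length exponent. Sections VII and VIII treat the superfluid stiffness, the charge stiffness and the conductivity. Sections IX and X give conclusions and open problems.

\section{Model}

On a finite lattice $\Omega$ we consider
\begin{equation}
H=\sum_{xy}h_{xy}O_{xy}-U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),
\label{H}
\end{equation}
where $O_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$ and $U\ge0$ is the strength of the attraction. In Sec.~IV, $h$ is any real symmetric matrix. Elsewhere $\Omega$ is a cube in $\mathbb Z^d$ or a torus of side $M$, $h_{xy}=-t=-1$ for nearest neighbors, and $h_{xx}=Vv_x-\mu$ with $V>0$.

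The $v_x$ are independent, with a common density $f$ of bounded variation. The model of Ref.~\cite{STH} has $d=2$ and $f$ uniform on $[-\frac12,\frac12]$. We write $\E$ for the disorder average, $|x|$ for the maximum norm, and $B_r=\{x:|x|\le r\}$. Positive constants $c,C$ may change from line to line.

With $\Delta_x=c_{x\downarrow}c_{x\uparrow}$, the grand canonical pair correlation and its square root are
\begin{equation}
P(x,y;\tau)=\langle\Delta_x(\tau)\Delta_y^\dagger(0)\rangle,\qquad \Phi=\sqrt P,
\end{equation}
for $0<\tau<\beta=1/T$, extended periodically in $\tau$. A subscript indicates the lattice when needed. Since $H$ is real, $P$ is real and symmetric in $x,y$. H\"older's inequality gives $P\le1$, and we shall see that $P\ge0$. By $T=0$ we mean the limit $\beta\to\infty$ at fixed $\Omega$ and fixed real $\tau$.

On the torus at $T=0$ define
\begin{equation}
\Pi(r)=\limsup_{M\to\infty}\,\max_{|y|\ge r}\,\E\sup_\tau P(0,y;\tau).
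\end{equation}
Put $\kappa=20d+1$. Let $\I$ be the set of $(U,\mu,V)$ for which $\Pi(r)<r^{-\kappa}$ along some sequence $r\to\infty$.

Let $j_x=i(O_{x+e_1,x}-O_{x,x+e_1})$ and
\begin{equation}
\Lambda(q,\tau)=\sum_ye^{iq\cdot y}\,\E\langle j_y(\tau)j_0(0)\rangle .
\end{equation}
Its Matsubara transform is $\hat\Lambda(q,\omega_n)$, and $K=\E\langle O_{e_1,0}+O_{0,e_1}\rangle$. The response functions measured in Ref.~\cite{STH} are~\cite{SWZ,TSR}
\begin{align}
D_s&=\pi[K-\lim_{q\to0}\hat\Lambda(qe_2,0)]\qquad(d\ge2),\nonumber\\
D(\omega_n)&=\pi[K-\hat\Lambda(0,\omega_n)],\\
\sigma_{\rm est}&=\beta^2\Lambda(0,\beta/2)/\pi .\nonumber
\end{align}
Here $M\to\infty$ is taken first, along any subsequence on which the averaged correlations converge. The charge stiffness $D$ is the limit of $D(\omega_n)$ as $T\to0$ and then $\omega_n\to0$.

\medskip
\noindent{\bf Theorem 1.}

{\it (a) Sharpness. The set $\I$ is open in $\{U\ge0,\ \mu\in\mathbb R,\ V>0\}$. Each of its points has a neighborhood and constants $T_0,c,r_0>0$ such that, in this neighborhood, for $0\le T\le T_0$, $r\ge r_0$ and $M>2r+1$,
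\begin{equation}
\Pr\Big\{\sup_{|y|\ge r,\ \tau}P(0,y;\tau)>e^{-cr}\Big\}\le e^{-cr^{1/3}} .
\label{decay}
\end{equation}
At every other point, including the boundary of $\I$, $\Pi(r)\ge r^{-\kappa}$ for all large $r$.

(b) Extent. There is $V_0$, depending only on $d$ and $f$, such that $\I$ contains every $(U,\mu,V)$ with $V\ge V_0$. There Eq.~(\ref{decay}) holds at all temperatures. If instead $h$ satisfies the one-particle localization bound (\ref{FM}) at some $(\mu,V)$, then $(U,\mu,V)\in\I$ for all sufficiently small $U$.

(c) Correlation length. Fix $U$ and $\mu$, and let $V_c>0$ be a boundary point of $\I$. As $V\to V_c$ within $\I$, the finite size correlation length $\xi$ of Sec.~VI\,D satisfies $\xi\ge c|V-V_c|^{-2/d}$ if $f$ is smooth with $\int v^2f'^2/f<\infty$. For uniform $f$ it satisfies $\xi\ge c|V-V_c|^{-1/d}$.

(d) Response. At every point of $\I$, for $0<T\le T_0$, we have $D_s=0$ and
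\begin{align}
0\le D(\omega_n)&\le C\omega_n^2\ln^{a+1}(2+1/|\omega_n|),\label{Dbound}\\
0\le\sigma_{\rm est}&\le CT\ln^a(2+1/T),\label{sbound}
\end{align}
with $a=12d+6$ and $C$ independent of $T$. In particular $D=0$.}

\section{Correlation Inequalities}

Throughout this section $\beta$ is finite.

\subsection{Zeros of the partition function}

We need a form of the Lee-Yang theorem of Ref.~\cite{RMZT} which allows time dependent sources and complex hopping, so we include a proof. It combines an indefinite quadratic form, as used for the sign problem in Ref.~\cite{split}, with Asano's contraction~\cite{Asano}.

Call the operator
\begin{equation}
Q=\sum_{xy}\big(m_{xy}O_{xy}+a_{xy}\Delta_x^\dagger+b_{xy}\Delta_y\big)+{\rm const}
\end{equation}
{\em admissible} if, for every ordered pair $(x,y)$,
\begin{equation}
\Re a_{xy},\ \Re b_{xy}\ge0,\quad \Re a_{xy}\,\Re b_{xy}\ge(\Im m_{xy})^2 .
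\end{equation}

\noindent{\bf Lemma 1.} {\it Consider a product, in any order, of factors $e^Q$ with $Q$ admissible, factors $1+u\Delta_x^\dagger\Delta_x$ with $u\ge0$, and one factor $\exp[\epsilon\sum_x(\Delta_x+\Delta_x^\dagger)]$ with $\epsilon>0$. Its trace is not zero.}

\smallskip
{\it Proof.} Suppose first that there are no quartic factors. In terms of $\Psi=(c_\uparrow,c_\downarrow^\dagger)^{\sf T}$ we have $Q=\Psi^\dagger\mathsf q\Psi+{\rm const}$, where
\[
\mathsf q=\begin{pmatrix}m&\mathsf a\\ \mathsf b&-m^{\sf T}\end{pmatrix}
\]
and $\mathsf a,\mathsf b$ are diagonal, with $\mathsf a_{xx}=\sum_ya_{xy}$ and $\mathsf b_{yy}=\sum_xb_{xy}$. The trace is a nonzero multiple of $\det(1+\prod e^{\mathsf q})$~\cite{BSS}.

Under the flow generated by $\mathsf q$ on vectors $(\varphi,\chi)$, the form $\Re\varphi^\dagger\chi$ changes at the rate
\[
\sum_{xy}\big[\Re a_{xy}|\chi_x|^2+\Re b_{xy}|\varphi_y|^2-2\,\Im m_{xy}\,\Im(\bar\chi_x\varphi_y)\big].
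\]
This is nonnegative. For the $\epsilon$ factor it is positive on every nonzero vector. Hence $\prod e^{\mathsf q}$ strictly increases the form and cannot have the eigenvalue $-1$.

Now use induction on the number of quartic factors. Replace one of them by
\[
e^{z\Delta_x^\dagger}e^{z\Delta_x}=1+z(\Delta_x^\dagger+\Delta_x)+z^2\Delta_x^\dagger\Delta_x .
\]
The trace becomes $z_0+z_1z+z_2z^2$, which by hypothesis has no zero with $\Re z\ge0$. In particular $z_0\neq0$. If $z_2\ne0$, then $z_0/z_2$ is a product of two numbers in the open left half plane, so it is not a negative real number. In either case the original trace $z_0+uz_2$ is nonzero. $\square$

\smallskip
Up to a real one-body term the interaction in Eq.~(\ref{H}) is $-U\sum_x\Delta_x^\dagger\Delta_x$. Its Trotter factors have the form allowed in Lemma 1, because $\Delta_x^\dagger\Delta_x$ is a projection. Let the time step and $\epsilon$ tend to zero together. Hurwitz's theorem then gives the following statement.

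\smallskip
\noindent{\bf Corollary.} {\it Let $-H(\tau)=Q(\tau)+U\sum_x\Delta_x^\dagger\Delta_x$, with $Q(\tau)$ admissible and piecewise continuous. Form the trace of the time ordered exponential of $-\int_0^\beta H(\tau)d\tau$, with finitely many insertions $e^{Q_i}$, each $Q_i$ admissible. If the coefficients depend holomorphically on parameters in a connected open set, the trace vanishes there either nowhere or identically.}

\smallskip
For example, $\langle(1+s\Delta_x(\tau))(1+s'\Delta_y^\dagger)\rangle=1+ss'P$ cannot vanish when $\Re s,\Re s'>0$. This shows that $P\ge0$.

\subsection{A Dyson inequality}

Write $*$ for convolution over one period of imaginary time.

\smallskip
\noindent{\bf Theorem 2.} {\it Let $H$ and $H'$ have real symmetric matrices $h$ and $h'$, and the same $U\ge0$. Then at every $\tau$,
\begin{equation}
\Phi(x,y)\le\Phi'(x,y)+\sum_{vv'}|h_{vv'}-h'_{vv'}|\;\Phi'(x,v)*\Phi(v',y).
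\label{dyson}
\end{equation}}

At $U=0$, $\Phi$ is the modulus of the one-particle Green's function, and Eq.~(\ref{dyson}) follows from the Dyson equation. The theorem says that this bound survives any attraction unchanged.

\smallskip
{\it Proof.} Let $X=h-h'$, and let $w_{vv'}(\tau')$ be piecewise continuous weights, bounded above and below by positive constants. We join $H$ to $H'$ by the family
\begin{align}
H_\lambda(\tau')={}&H'+\frac1{1+\lambda^2}\sum_{vv'}X_{vv'}O_{vv'}\nonumber\\
&-\frac{\lambda}{1+\lambda^2}\sum_{vv'}|X_{vv'}|\Big(w_{vv'}\Delta_v^\dagger+\frac{\Delta_{v'}}{w_{vv'}}\Big).
\end{align}
It equals $H$ at $\lambda=0$ and $H'$ at $\lambda=\infty$. For $\Re\lambda>0$ the Corollary applies, since
\[
\Re\frac{\lambda}{1+\lambda^2}-\Big|\Im\frac1{1+\lambda^2}\Big|
=\frac{\Re\lambda\,(1+|\lambda|^2-2|\Im\lambda|)}{|1+\lambda^2|^2}
\]
is nonnegative.

Let $Z(\lambda,s,s')$ be the trace with $1+s\Delta_x$ inserted at time $\tau$ and $1+s'\Delta_y^\dagger$ at time $0$. For fixed $s$ it tends to $\Tr e^{-\beta H}$ as $\lambda,s'\to0$. It is therefore nonzero whenever $\Re\lambda>0$, $\Re s'>0$ and $\Re s\ge0$. Fix $\alpha>0$. As $Z$ is affine in $s$, we may define $F$ by
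\[
Z\big(\lambda,s,\tfrac1{\alpha\lambda}\big)=Z\big(\lambda,0,\tfrac1{\alpha\lambda}\big)\,[1+sF(\lambda)] .
\]
Then $F$ is holomorphic in the right half plane, and the absence of zeros in $s$ forces $\Re F\ge0$. By Harnack's inequality for the half plane,
\begin{equation}
\lambda\,\Re F(\lambda)\ \text{ is nondecreasing for }0<\lambda<\infty .
\label{harnack}
\end{equation}

We compute the two limits. In terms of time ordered averages for $H_\lambda$,
\[
F=\frac{\alpha\lambda\langle\Delta_x(\tau)\rangle_\lambda+\langle\Delta_x(\tau)\Delta_y^\dagger\rangle_\lambda}{\alpha\lambda+\langle\Delta_y^\dagger\rangle_\lambda}.
\]
Both $H$ and $H'$ conserve particle number. First order perturbation theory thus gives $\langle\Delta_y^\dagger\rangle_\lambda=\lambda J+O(\lambda^2)$ near $0$, and $\langle\Delta_x(\tau)\rangle_\lambda=J'/\lambda+O(\lambda^{-2})$ near $\infty$, with
\begin{align*}
J&=\sum_{vv'}|X_{vv'}|\int_0^\beta d\tau'\,\frac{P(v',y;\tau')}{w_{vv'}(\tau')},\\
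J'&=\sum_{vv'}|X_{vv'}|\int_0^\beta d\tau'\,w_{vv'}(\tau')P'(x,v;\tau-\tau').
\end{align*}
Equation (\ref{harnack}) now yields
\begin{equation}
\frac{P(x,y;\tau)}{\alpha+J}\le J'+\frac{P'(x,y;\tau)}{\alpha}.
\label{ends}
\end{equation}
For $\epsilon>0$ choose
\[
w_{vv'}(\tau')=\frac{\Phi(v',y;\tau')+\epsilon}{\Phi'(x,v;\tau-\tau')+\epsilon},\qquad\alpha=\Phi'(x,y;\tau)+\epsilon .
\]
Then $J$ and $J'$ are both at most
\[
J_\epsilon=\sum_{vv'}|X_{vv'}|\,[\Phi'(x,v)+\epsilon]*[\Phi(v',y)+\epsilon],
\]
and Eq.~(\ref{ends}) gives $P\le(\alpha+J_\epsilon)^2$. Let $\epsilon\to0$. $\square$

\subsection{Density and current correlations}

A semicolon denotes a connected correlation.

\smallskip
\noindent{\bf Theorem 3.} {\it For every real symmetric $h$ and every $U\ge0$,
\begin{equation}
|\langle O_{xx'}(\tau);O_{yy'}\rangle|\le2\,\Phi(x',y;\tau)\,\Phi(y',x;-\tau).
\label{dom}
\end{equation}}

{\it Proof.} For $w>0$ and $\theta=\pm1$ set
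\begin{align*}
R&=w^{-1}\Delta_{x'}+w\Delta_x^\dagger+i\theta(O_{xx'}-\delta_{xx'})\\
&=w^{-1}(c_{x'\downarrow}+i\theta wc_{x\uparrow}^\dagger)(c_{x'\uparrow}-i\theta wc_{x\downarrow}^\dagger).
\end{align*}
The two factors anticommute and each has square zero, so $e^{zR}=1+zR$. Also, $zR$ is admissible when $\Re z>0$. Define $R'$ in the same way from $y,y',w',\theta'$. By the Corollary,
\[
(z^{-1}+\langle R\rangle)(z'^{-1}+\langle R'\rangle)+\langle R(\tau);R'\rangle\ne0
\]
for $\Re z,\Re z'>0$. The averages $\langle R\rangle$ and $\langle R'\rangle$ are purely imaginary, so the first term takes every positive value. The second term is real and must therefore be nonnegative:
\[
\frac{w'}wP(x',y;\tau)+\frac w{w'}P(y',x;-\tau)\ge\theta\theta'\langle O_{xx'}(\tau);O_{yy'}\rangle .
\]
Optimizing over $\theta\theta'$ and $w'/w$ proves the claim. $\square$

\smallskip
At equal times and $x\ne y$ this reads $|\langle n_x;n_y\rangle|\le2\langle\Delta_x\Delta_y^\dagger\rangle$. The greater robustness of pairing than of charge order, observed in Ref.~\cite{STH}, thus holds in every sample and at every distance. The constant 2 is attained at $U=0$.

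\section{Pair Correlations}

For a cube $B$, isolated from its surroundings, define
\begin{gather*}
g_B(x,y)=\int_{-\beta/2}^{\beta/2}\Phi_B(x,y;\tau)\,d\tau,\\
\Gamma_B(x)=\sum_{\langle vv'\rangle}g_B(x,v),\qquad W_B=\max_{x\in B}\Gamma_B(x).
\end{gather*}
The sum is over the bonds with $v\in B$ and $v'\notin B$. Apply Theorem 2, in both orders, to a lattice $\Omega\supset B$ with and without these bonds. When they are cut, the particle number in $B$ is conserved, and $\Phi$ vanishes between $B$ and its complement. For $x\in B$ we get
\begin{equation}
\Phi_\Omega(x,y)\le\Phi_B(x,y)+\sum_{\langle vv'\rangle}\Phi_B(x,v)*\Phi_\Omega(v',y),
\label{cut}
\end{equation}
where $\Phi_B(x,y)=0$ if $y\notin B$. For $x,y\in B$ we also get
\begin{equation}
\Phi_B(x,y)\le\Phi_\Omega(x,y)+\sum_{\langle vv'\rangle}\Phi_\Omega(x,v')*\Phi_B(v,y).
\label{uncut}
\end{equation}

In this section we fix $V_1>0$ and assume $V\ge V_1$. Constants may depend on $d$, $f$ and $V_1$, but not on $U$, $\mu$ or $T$.

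\subsection{Resonances}

The quantity $g_B$ can be large only if two particle numbers are nearly degenerate. We bound the probability of this by shifting the potential, as in Wegner's estimate~\cite{Wegner}.

Let $B$ have $n$ sites. Let $Z_N=e^{-\beta F_N}$ be the trace of $e^{-\beta H}$ over states with $N$ particles, and $Z=\sum_NZ_N$. Let $\delta_B$ be the difference between the two smallest $F_N$.

\smallskip
\noindent{\bf Lemma 2.} {\it For $|\tau|\le\beta/2$ and $\eta>0$,
\begin{equation}
P_B(x,y;\tau)\le2n\,e^{-\delta_B|\tau|},\quad\Pr\{\delta_B<\eta\}\le Cn^2\eta .
\label{wegner}
\end{equation}}

{\it Proof.} For $0<\tau<\beta$, H\"older's inequality gives
\[
P_B\le\sum_{N=0}^{2n-2}(Z_N/Z)^{1-\tau/\beta}(Z_{N+2}/Z)^{\tau/\beta}.
\]
All but one of the ratios $Z_N/Z$ are at most $e^{-\beta\delta_B}$, which proves the first bound.

Adding $v$ to every site energy changes $F_N$ into $F_N+Nv$. The function $\max_{N'\ne N}(F_N-F_{N'})$ is then convex in $v$, with nonzero integer slopes. It lies in $(-\eta,0]$ on a set of length at most $2\eta$. Summing over $N$, the event $\delta_B<\eta$ meets each line of uniform shifts in a set of length at most $6n\eta$.

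The maximum of the joint density on such a line is at most half of its variation along the line. The integral of that variation over all lines is at most $n\,{\rm Var}(f)/V$, where ${\rm Var}(f)$ is the total variation of $f$. This proves the second bound, and the argument applies also at $T=0$. $\square$

\smallskip
Almost surely $\delta_B>0$ at $T=0$ for every cube. By dominated convergence, Eqs.~(\ref{cut}) and (\ref{uncut}) extend to $T=0$.

If $\Phi_B(x,y;\tau)\le\epsilon\le1$ for all $\tau$, integrating the smaller of this bound and the one from Eq.~(\ref{wegner}) gives
\begin{equation}
g_B(x,y)\le\frac{4\epsilon}{\delta_B}\Big(1+\ln\frac{\sqrt{2n}}\epsilon\Big).
\label{gbound}
\end{equation}
Take $\epsilon=1$. For a cube of radius at most $\ell$, with $\ell\ge1$, it follows that
\begin{equation}
\Pr\{W_B\ge w\}\le C\ell^{3d-1/2}/w .
\label{W}
\end{equation}

\subsection{A finite size criterion}

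Let
\[
\mathcal G_L=\max_{|x|\le L}\Gamma_{B_{2L}}(x).
\]
This number measures the propagation of a pair from the middle of a cube to its surface.

\smallskip
\noindent{\bf Theorem 4.} {\it There are $p>0$ and $L_0$ with the following property. Suppose that at given $U,\mu,V$ and $T\ge0$, for one $L\ge L_0$,
\begin{equation}
\Pr\{\mathcal G_L>L^{-3d}\}\le p .
\label{crit}
\end{equation}
Then for $r\ge4L$, with probability at least $1-e^{-c(r/L)^{1/3}}$, we have $P_\Omega(0,y;\tau)\le e^{-cr/L}$ for all $\Omega\supset B_r$, all $|y|\ge r$ and all $\tau$.}

\smallskip
Given Eqs.~(\ref{cut}) and (\ref{W}), the proof is a multiscale analysis of the kind developed for a single particle~\cite{MSA,GK}.

{\it Scales.} A cube of level $k$ has radius $\ell_k$ and a concentric core of radius $a_k$. Put $s_k=\ell_k+a_k+1$, $n_k=2^{k+3}$ and $Y_k=n_k^2$. Starting from $a_0=L$, $\ell_0=2L$ and $\gamma_0=3d\ln L$, define
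\[
a_{k+1}=s_k,\quad\ell_{k+1}=Y_ks_k,\quad\gamma_{k+1}=(Y_k-3n_k)\gamma_k .
\]
Call a cube $B$ of level $k$ {\em good} if $\Gamma_B(x)\le e^{-\gamma_k}$ throughout its core. Let $p_k$ be the probability that it is not good, so that $p_0\le p$.

At each level use a fixed grid of cubes whose cores tile $\mathbb Z^d$. Since $s_{k+1}\le(Y_k+2)s_k$, at most $(s_{k+1}/a_k+2)^d\le Y_k^{2d}$ cores meet $B_{s_{k+1}}$. Since $\sum_kn_k/Y_k<\infty$, we also have
\begin{equation}
\gamma_k/s_k\ge c/L\quad\text{for all }k .
\label{rate}
\end{equation}

{\it One step.} Drop the index $k$. Put $\phi(x)=\Gamma_{B_{Ys}}(x)$ and $\phi_j=\max_{|x|\le js}\phi(x)$. Integrate Eq.~(\ref{cut}) over time and sum $y$ over the boundary bonds of $B_{Ys}$. For any cube $B\subset B_{Ys-1}$ and $x\in B$ this gives
\begin{equation}
\phi(x)\le\Gamma_B(x)\max_{v'}\phi(v'),
\label{sub}
\end{equation}
where $v'$ runs over the outer neighbors of $B$.

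For $2\le j\le Y-1$, call the shell $(j-1)s\le|x|\le js$ good if every grid cube whose core meets it is good. These cubes lie in the region $(j-2)s<|x|<(j+1)s$. Assume that

(i) at most $3(n-1)$ shells are not good;

(ii) $W_B<e^\gamma$ for $B=B_{Ys}$ and for each $B=B_{(j-1)s-1}$.

Suppose that shell $j$ is good and $\phi_j>0$. By Eq.~(\ref{sub}), $\phi\le e^{-\gamma}\phi_j$ on its inner surface $|x|=(j-1)s$. Applying Eq.~(\ref{sub}) to $B_{(j-1)s-1}$ and using (ii), we find $\phi<\phi_j$ everywhere inside that surface. The maximum $\phi_j$ is therefore attained in the shell itself, where Eq.~(\ref{sub}) gives $\phi_j\le e^{-\gamma}\phi_{j+1}$. This conclusion is trivial if $\phi_j=0$.

For the other shells we use $\phi_j\le\phi_{j+1}$. There are at least $Y-3n+1$ good shells, and $\phi_Y<e^\gamma$. Hence $\phi_1\le e^{-(Y-3n)\gamma}$, and $B_{Ys}$ is a good cube of level $k+1$.

{\it Probabilities.} Shells whose indices agree modulo 3 are independent, and each fails to be good with probability at most $Y_k^{2d}p_k$. If (i) fails, at least $n_k$ shells in one residue class are not good. With $q_k=Y_k^{2d+1}p_k$, this has probability at most $q_k^{n_k}$. Using Eq.~(\ref{W}) for (ii),
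\begin{equation}
q_{k+1}\le Y_{k+1}^{2d+1}\big[q_k^{n_k}+CY_k\ell_{k+1}^{3d-1/2}e^{-\gamma_k}\big].
\label{rec}
\end{equation}

Let $m_k=2^{k(k+3)/2}$, so that $n_km_k=2m_{k+1}$. Choose $A\ge1$ with $2Y_{k+1}^{2d+1}\le e^{Am_{k+1}}$ for all $k$, and set $p=Y_0^{-2d-1}e^{-A}$. We claim that
\begin{equation}
q_k\le e^{-Am_k}.
\label{qk}
\end{equation}
This holds for $k=0$. If it holds for $k$, the first term of Eq.~(\ref{rec}) is at most $\frac12e^{-Am_{k+1}}$.

For the second term put $G_k=\gamma_k/\gamma_0$. Then $G_k\ge\prod_{i<k}n_i=m_{k+1}/4$, and the term is at most
\[
e^{C(k+1)^2}L^{3d-1/2-3dG_k}\le e^{C(k+1)^2}L^{-m_{k+1}/8}.
\]
For $L_0$ large this is below $\frac12e^{-Am_{k+1}}$ for all $k$ at once. Equation (\ref{qk}) follows.

{\it Decay.} Choose $k$ with $s_k\le r<s_{k+1}$. Note that
\begin{equation}
s_{k+1}\le CL\,2^{(k+1)(k+6)}\le CLm_k^3 .
\label{size}
\end{equation}
With probability at least $1-q_k\ge1-e^{-c(r/L)^{1/3}}$, every grid cube of level $k$ whose core meets $B_r$ is good.

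On this event apply Eq.~(\ref{cut}) to $\sup_\tau\Phi_\Omega(x,y;\tau)$, starting at $x=0$. Each application gains a factor $e^{-\gamma_k}$ and moves $x$ by at most $s_k$. It can be repeated $\lfloor r/s_k\rfloor\ge r/(2s_k)$ times with cubes contained in $B_{r-1}$. Together with $\Phi\le1$ and Eq.~(\ref{rate}), this proves the theorem. $\square$

\subsection{From a power law to the criterion}

The criterion concerns an isolated cube, whereas $\I$ was defined by correlations in the bulk. Equation (\ref{uncut}) connects the two.

\smallskip
\noindent{\bf Lemma 3.} {\it Suppose that for some $\Omega\supset B_{2L+1}$ we have $\E\sup_\tau P_\Omega(x,y;\tau)\le L^{-\kappa}$ whenever $|x|\le L$ and $2L\le|y|\le2L+1$. Then}
\[
\Pr\{\mathcal G_L>\tfrac12L^{-3d}\}\le CL^{-1/2}.
\]

{\it Proof.} We may take $L$ large. Let $B=B_{2L}$. By Markov's inequality, $\Phi_\Omega\le L^{-9d}$ for all these $x,y$ and all $\tau$, except with probability $CL^{20d-\kappa}=C/L$. By Lemma 2, $\delta_B\ge L^{-2d-1/2}$ except with probability $CL^{-1/2}$. Assume both bounds.

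Equation (\ref{gbound}) gives $1+W_B\le L^{3d}$. Equation (\ref{uncut}) then gives $\Phi_B(x,y)\le L^{-9d}(1+W_B)\le L^{-6d}$ for $|x|\le L$ and $|y|=2L$. A second use of Eq.~(\ref{gbound}) gives
\[
\mathcal G_L\le CL^{-3d-1/2}\ln L\le\tfrac12L^{-3d}.\qquad\square
\]

\section{Superconductor-Insulator Transition}

\subsection{Sharpness}

We first check that at any point with $T=0$, $\mathcal G_L$ is almost surely jointly continuous in $(U,\mu,V,T)$, with the $v_x$ held fixed.

Almost surely $\delta_B>0$, so the ground states of $B=B_{2L}$ have a single particle number. This number is even. Indeed, $\Tr(-1)^Ne^{-\beta H}\ge0$, because the Hubbard-Stratonovich transformation~\cite{BSS} writes it as a limit of sums of squared real determinants.

For $U>0$, Lieb's theorem states that a connected attractive Hubbard model with real $h$ has a unique ground state at each even particle number~\cite{Lieb}. For $U=0$, uniqueness follows directly from $\delta_B>0$. Hence $P_B(x,y;\tau)$ is continuous in the parameters for each $\tau$. Since $\delta_B$ is also continuous, Lemma 2 permits dominated convergence in $g_B$.

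Now take a point of $\I$. The hypothesis of Lemma 3 holds on a large torus for arbitrarily large $L$. For some $L\ge L_0$ we therefore have $\Pr\{\mathcal G_L>\frac12L^{-3d}\}\le p/2$. By continuity, Eq.~(\ref{crit}) holds for all nearby $(U,\mu,V)$ and all $T$ below some $T_0>0$.

Theorem 4 gives Eq.~(\ref{decay}) there, which in turn shows that the nearby points belong to $\I$. Thus $\I$ is open. Its boundary lies in its complement, where $\Pi(r)\ge r^{-\kappa}$ for large $r$ by definition. This proves Theorem 1(a).

\subsection{Strong disorder}

On a single site with $h_{xx}=\varepsilon$ we have $P(\tau)\le e^{-2\varepsilon\tau}/(1+e^{-2\beta\varepsilon})$ for $0<\tau<\beta$, whatever the value of $U$. Hence $\int\Phi\,d\tau\le1/|\varepsilon|$. Theorem 2, with $h'$ the diagonal part of $h$, gives
\[
|h_{xx}|\,g_B(x,y)\le\delta_{xy}+\sum_{x'}g_B(x',y),
\]
where $x'$ runs over the neighbors of $x$ in $B$. If $|h_{xx}|\ge\eta\ge4d$ throughout $B$, it follows that $\max g_B\le2/\eta$.

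Take $V_1=1$ and $L=L_0$. Fix $\eta$ so large that this bound implies $\mathcal G_L\le L^{-3d}$. The probability that some site of $B_{2L}$ has $|h_{xx}|<\eta$ is at most $C/V$. This is below $p$ for $V\ge V_0$, with $V_0$ independent of $U$, $\mu$ and $T$, and Theorem 4 applies. Because $\mu$ is arbitrary, every filling is covered.

\subsection{Weak attraction}

The standard fractional moment condition for localization at the Fermi level~\cite{AM} is that, for some $0<s<\frac12$,
\begin{equation}
\E\big|(h-i\omega)^{-1}_{xy}\big|^s\le Ce^{-c|x-y|}
\label{FM}
\end{equation}
in all cubes and for all real $\omega\ne0$.

At $U=T=0$ and $x\ne y$ we have $\Phi(x,y;\tau)\le\int\frac{d\omega}{2\pi}|(h-i\omega)^{-1}_{xy}|$. The resolvent element is at most $\min(|\omega|^{-1},2d\,\omega^{-2})$, and the power $1-s$ of this function is integrable. Thus Eq.~(\ref{FM}) implies $\E\sup_\tau P\le Ce^{-c|x-y|}$.

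Lemma 3 and Theorem 4 place $(0,\mu,V)$ in $\I$, and openness extends this to small $U>0$. This completes the proof of Theorem 1(b). An Anderson insulator in this sense needs a finite attraction to become superconducting, although the mean field gap equation~\cite{AML} has a solution at arbitrarily small $U$.

\subsection{Correlation length}

At $T=0$, let $\xi$ be the smallest $L\ge L_0$ for which $\Pr\{\mathcal G_L>L^{-3d}\}\le p/2$. By the results above, $\xi$ is finite exactly on $\I$, and typical pair correlations decay at least as fast as $e^{-cr/\xi}$. Near a boundary point $V_c$ we fix $V_1=V_c/2$.

Chayes, Chayes, Fisher and Spencer~\cite{CCFS} showed how to bound such a length when a finite size event is known to distinguish the critical point from the adjacent phase. Theorem 4 supplies that event. Since $V_c$ is not in $\I$, the event $\mathcal G_L>L^{-3d}$ has probability greater than $p$ at $V_c$ for every $L\ge L_0$. At $L=\xi(V)$ its probabilities at $V$ and $V_c$ therefore differ by at least $p/2$.

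The event depends on $(4\xi+1)^d$ independent site energies. Let $f_V$ be their density. Total variation distance is bounded by Hellinger distance, whose square is subadditive over independent variables. Hence
\begin{equation}
\frac{p^2}4\le(4\xi+1)^d\int\big(\sqrt{f_V}-\sqrt{f_{V_c}}\big)^2 .
\end{equation}
The integral is $O(|V-V_c|^2)$ if $f$ is smooth with $\int v^2f'^2/f<\infty$, as for a Gaussian. It is $O(|V-V_c|)$ for uniform $f$. This proves Theorem 1(c).

\section{Superfluid Stiffness}

Fix a point of $\I$ and let $0<T\le T_0$. Constants now depend on this point, but not on $T$ or $M$. Equation (\ref{decay}) and $P\le1$ give
\begin{equation}
\E P(0,y;\tau)\le Ce^{-c|y|^{1/3}}.
\label{space}
\end{equation}
Since $H$ is real, $\langle j_x\rangle=0$. By Theorem 3, $\E|\langle j_y(\tau)j_0\rangle|$ obeys a bound of the same form. Consequently
\begin{equation}
|\Lambda(q,\tau)-\Lambda(q',\tau)|\le C|q-q'| .
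\label{lip}
\end{equation}

The f-sum rule~\cite{SWZ} states that $\hat\Lambda(qe_1,0)=K$ for each nonzero wave number $q$ of the torus. Taking the smallest one, Eq.~(\ref{lip}) gives, for any wave vector,
\begin{equation}
|K-\hat\Lambda(q,0)|\le C\beta\,(|q|+1/M).
\label{Ds}
\end{equation}
Letting $M\to\infty$ and then $q\to0$ in the transverse direction, we obtain $D_s=0$.

\section{Charge Stiffness and Conductivity}

For these quantities we also need decay in imaginary time. Let $3\le|\tau|\le\beta/2$, and let $k$ be the first level with $m_k\ge\ln|\tau|$. By Eq.~(\ref{size}) the cube $B=B_{\ell_k}$ has $n\le C\ln^{3d}|\tau|$ sites. Both $p_k$ and $e^{-\gamma_k}$ are at most $1/|\tau|$.

When $B$ is good, Eq.~(\ref{cut}) gives $\Phi(0,y)\le\Phi_B(0,y)+e^{-\gamma_k}$ on any large torus. Lemma 2 gives $\E P_B\le Cn^3/|\tau|$. Therefore, for every $y$,
\begin{equation}
\E P(0,y;\tau)\le C|\tau|^{-1}\ln^{9d}|\tau| .
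\label{time}
\end{equation}

Let $S(y,\tau)=\E\langle n_y(\tau);n_0\rangle$. Theorem 3 bounds $|S(y,\tau)|$ by $\E P(0,y;\tau)+\E P(0,y;-\tau)$. Use Eq.~(\ref{time}) for $|y|\le C\ln^3\tau$ and Eq.~(\ref{space}) beyond that distance. The result is
\begin{equation}
\sum_yy_1^2|S(y,\tau)|\le C\tau^{-1}\ln^a\tau,\qquad a=12d+6 .
\label{moment}
\end{equation}

Charge conservation gains two more powers of $\tau$ for the current. With $q=2\pi/M$ put
\[
s(\tau)=\sum_y(\cos qy_1-1)S(y,\tau).
\]
The continuity equation gives $s''(\tau)=4\sin^2(q/2)\,\Lambda(qe_1,\tau)$. By its spectral representation and the reality of $H$, $\Lambda(qe_1,\tau)$ is nonnegative, convex and symmetric about $\beta/2$. It is thus nonincreasing for $\tau\le\beta/2$, and
\[
s(\tau)-2s(\tfrac34\tau)+s(\tfrac12\tau)\ge\tfrac14\tau^2\sin^2(q/2)\,\Lambda(qe_1,\tau).
\]
On the other hand $|s|\le2\sin^2(q/2)\sum_yy_1^2|S|$. We cancel $\sin^2(q/2)$, insert Eq.~(\ref{moment}), and let $M\to\infty$ using Eq.~(\ref{lip}). As $\Lambda$ is also uniformly bounded,
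\begin{equation}
0\le\Lambda(0,\tau)\le C\,\frac{\ln^a(2+\tau)}{(1+\tau)^3},\qquad0<\tau\le\beta/2 .
\label{Ltau}
\end{equation}

Setting $\tau=\beta/2$ proves Eq.~(\ref{sbound}). Equation (\ref{Ds}) shows that $K=\hat\Lambda(0,0)$ in the infinite system, so
\[
D(\omega_n)=2\pi\int_0^{\beta/2}(1-\cos\omega_n\tau)\,\Lambda(0,\tau)\,d\tau .
\]
Inserting Eq.~(\ref{Ltau}) and $1-\cos x\le\min(2,x^2/2)$ proves Eq.~(\ref{Dbound}). This completes the proof of Theorem 1.

Reference~\cite{STH} estimates the conductivity in two ways, from $\sigma_{\rm est}$ and from the slope $D(\omega_n)/\pi|\omega_n|$. Both estimates tend to zero at low temperature and frequency everywhere in $\I$. Our bounds concern these imaginary time quantities. They do not determine the real frequency dc conductivity at fixed $T>0$.

\section{Conclusions}

We have shown that the disordered attractive Hubbard model has an insulating phase in the thermodynamic limit at every coupling and filling. One condition on the pair correlations characterizes it. Wherever they fall faster than a fixed power, they fall exponentially with high probability, and the other signatures used in Ref.~\cite{STH} follow: the order parameter, $D_s$ and $D$ vanish, and the estimated resistivity diverges. The phase can end at positive disorder only where the finite size correlation length diverges and the averaged pair correlations have at least a power law tail.

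\section{Outstanding questions}

The main missing step is a proof of superconductivity at weak disorder. Our statements about $V_c$ apply to any boundary point of $\I$, but we have not shown that one exists at $V>0$. Nor have we excluded a phase with slowly decaying pair correlations between $\I$ and the superconductor.

The constants $\kappa$, $p$ and $V_0$ are far from optimal and give no test of the numerical value of $V_c$. For the uniform distribution we obtain only $\nu\ge1/d$, and in both cases the exponent refers to the finite size length $\xi$.

In two dimensions Eq.~(\ref{FM}) is expected to hold at every $V>0$. Theorem 1(b) would then give an insulator at weak attraction for arbitrarily weak disorder. A recent preprint establishes pure point spectrum in this setting~\cite{pp}, but that statement alone is weaker than Eq.~(\ref{FM}). Finally, our bounds on transport are upper bounds, and the value of the resistance at the transition remains open.

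\end{document}
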